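# Epsilon substitution for full second-order arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilbert's ε-substitution method starts from the null substitution and repeatedly corrects a false critical formula. Terminating processes of this kind are known for arithmetic, for predicative analysis, and for some theories of inductive definitions. We define one for full second-order arithmetic $Z_2$ with dependent choice, and prove that it terminates for every order of correction. On first-order arithmetic it is Hilbert's process. Over PRA, its termination is equivalent to the 1-consistency of $Z_2$.

## 1. Introduction

### Previous results

Ackermann [1] proved that Hilbert's substitution process [10] terminates for Peano arithmetic. The method was extended to elementary analysis by Mints, Tupailo and Buchholz [14], to ramified analysis by Mints and Tupailo [13], and to jump hierarchies by Arai [2].

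Arai also treated the impredicative theories $ID_1(\Pi^0_1\vee\Sigma^0_1)$, $[\Pi^0_1,\Pi^0_1]$-FIX and $\Pi^0_2$-FIX [3, 4, 5], and gave optimal bounds on the lengths of his processes [6]. These processes use ordinal notations as values. Towsner [19] gave a process for $ID_1$ without ordinal notations. He proved its termination by cut elimination and deduced the 1-consistency of $ID_1$.

To my knowledge, $\Pi^0_2$-FIX is the strongest theory for which a terminating substitution process was known. It is much weaker than $\Pi^1_2$-comprehension. Mints [12] discusses obstacles to a second-order extension. Full $Z_2$ has been studied by other methods, including bar recursion [17] and infinitary cut elimination [7, 20], but those works do not give a substitution process.

### New results

Section 2 presents an ε-calculus $Z_2^\varepsilon$. It contains $Z_2$ and the full schemes of countable and dependent choice. Section 3 defines a substitution process for it, with finite states and a primitive recursive step.

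After a correction of rank $r$, Hilbert's process erases all values of higher rank. We use the following rule instead.

> A correction of rank $r$ made at time $\alpha$ is in force exactly when the values of rank $<r$, at the arguments that existed at time $\alpha$, are what they were at time $\alpha$.

All numbers exist from the start, so the two rules agree for first-order arithmetic. Sets are created as the process runs.

**Theorem A.** For every finite list of closed critical formulas of $Z_2^\varepsilon$, the process reaches a solving substitution in finitely many steps, whichever false critical formula is corrected at each step. The number of steps has a bound depending only on the list.

**Corollary B.** Let $\theta$ be quantifier-free and arithmetical. From a proof of $\forall z\exists y\,\theta(y,z)$ in $Z_2^\varepsilon$ one obtains, primitive recursively, a list $\mathrm{Cr}(z)$ of critical formulas such that the process for $\mathrm{Cr}(m)$ computes a $y$ with $\theta(y,m)$.

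Since $ID_1$ embeds in $Z_2$, this contains the 1-consistency theorem of [19].

Let $\mathrm{Term}_n$ be the $\Pi^0_2$ sentence asserting the bound of Theorem A for all lists of rank at most $n$. Let $\mathrm{Term}$ be $\forall n\,\mathrm{Term}_n$. Let $H(\mathrm{Cr})$ be the number of steps taken when the first false formula is always corrected.

**Theorem C.**

1. $Z_2$ proves each $\mathrm{Term}_n$. Every $\Pi^0_2$ theorem of $Z_2$ follows over PRA from some $\mathrm{Term}_n$.
2. Over PRA, $\mathrm{Term}$ is equivalent to the 1-consistency of $Z_2$.
3. The provably recursive functions of $Z_2$ are exactly the functions $m\mapsto g(m,H(\mathrm{Cr}(m)))$, where $g$ is primitive recursive and $\mathrm{Cr}(z)$ is a finite list of critical formulas.

Section 7 shows that Hilbert's unmodified rule diverges in this calculus, so some change is necessary.

The process here is new, and on $ID_1$ it is not the process of [3] or [19]. The termination proof is set-theoretic and gives no bound in a system of ordinal notations. By Theorem C, no proof of Theorem A can be carried out in $Z_2$.

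### Method and credit

The rule above makes sense at transfinite times. We show that an infinite run would yield runs of every ordinal length. We then show, by a closure argument, that no run has length $\omega_1$.

The first step extends the non-effective continuity arguments for predicative systems; see [18, 14, 9, 8]. The use of Skolem symbols, and the idea of restoring discarded values, follow [19]. The relations $\le_r$ below are modelled on $\Sigma_r$-elementarity and on the true-stage relations of computability theory [15]. Lemma 5 adapts Dekker's idea of non-deficiency stages.

## 2. The calculus

There are two sorts, numbers and sets. The base language has:

- symbols for the Kalmár elementary functions;
- a set constant $\varnothing$;
- the relation $\in$ between numbers and sets;
- relations $=$ and $<$ on each sort.

*Skolem symbols* are generated inductively. Let $F(x,\vec y)$ be a quantifier-free formula with variables among $x,\vec y$, of either sort. It may contain Skolem symbols already generated. Then:

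- $\varepsilon_F$ is a function symbol with arguments $\vec y$ and with value of the sort of $x$;
- if $x$ is a number variable, $\lambda_F$ is a set-valued function symbol with arguments $\vec y$.

The *rank* of these symbols is one more than the largest rank of a Skolem symbol in $F$. It is $1$ if $F$ contains none.

The *critical formulas* are

$$F(t,\vec s)\to F(\varepsilon_F(\vec s),\vec s)\wedge\varepsilon_F(\vec s)\le t, \tag{E}$$

$$t\in\lambda_F(\vec s)\leftrightarrow F(t,\vec s). \tag{C}$$

Here $t,\vec s$ are arbitrary terms of the right sorts. In particular, $t$ in (E) may be a term $\lambda_G(\vec u)$ where $G$ contains $\varepsilon_F$. This makes the calculus fully impredicative.

The theory $Z_2^\varepsilon$ is based on two-sorted first-order logic with equality. Its axioms are the universal closures of the following:

- the critical formulas;
- the usual true quantifier-free axioms for the arithmetical symbols;
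- the statement that $<$ linearly orders the sets.

Primitive equality of sets is not assumed to be extensional. As in [16], the language of $Z_2$ has only the defined equality $\forall x(x\in X\leftrightarrow x\in Y)$.

**Lemma 1.** $Z_2^\varepsilon$ contains $Z_2$. It proves countable choice and dependent choice for all formulas of $Z_2$.

*Proof.* By (E), $\exists xF(x,\vec y)$ is equivalent to $F(\varepsilon_F(\vec y),\vec y)$. So every formula is equivalent to a quantifier-free one. Thus (C) gives full comprehension. Likewise (E) gives the least element principle for all formulas and both sorts, and hence induction.

If $\forall n\exists X\,F(X,n)$, then $\{\langle n,m\rangle:m\in\varepsilon_F(n)\}$ is a choice sequence.

Suppose $\forall X\exists Y\varphi(X,Y)$, with $\varphi$ in the language of $Z_2$. The least such $Y$ depends only on the extension of $X$. By induction, the first $n$ iterates of this operation on a given set have a code, and are unique up to extension. Comprehension joins them into an infinite sequence. ∎

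The theory $ID_1$ embeds by reading $x\in I$ as $\forall X(\forall y(A(y,X)\to y\in X)\to x\in X)$.

## 3. The process

Fix closed critical formulas $\mathrm{Cr}_1,\dots,\mathrm{Cr}_N$. Let $n\ge1$ bound the ranks of their symbols. We define runs of any ordinal length. The process itself consists of the finite runs. An ordinal is identified with the set of its predecessors.

A *name* is $0$ or a successor ordinal. Values of number sort are natural numbers, and values of set sort are names. Numbers and finite names are distinguished by their sort.

A *cell*, or canonical term, is an expression $e=c(\vec a)$, where $c$ is a Skolem symbol and $\vec a$ are values of the right sorts. Its rank $\operatorname{rk}e$ is that of $c$. Its *level* $\ell(e)$ is the largest name among $\vec a$, or $0$ if there is none. A level is never a limit ordinal.

A *substitution* assigns to each cell either a value of the right sort or the symbol $\infty$, meaning "unassigned". We regard $\infty$ as larger than every value.

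**Definition.** A *run of length $\Theta$* is a sequence $(i_\alpha)_{\alpha<\Theta}$ in $\{1,\dots,N\}$ that satisfies the requirement in (R3) below. Its *stages* are the ordinals $\gamma\le\Theta$. By recursion it determines substitutions $S_\gamma$, structures $M_\gamma$, sets $X_a\subseteq\mathbb N$ for names $a\le\Theta$, and *corrections* $(e_\alpha,v_\alpha)$ for $\alpha<\Theta$. We put $X_0=\emptyset$ and $r_\alpha=\operatorname{rk}e_\alpha$.

**(R1) The substitution.** For $\alpha\le\gamma$, write $\alpha\le_r\gamma$ if $S_\alpha$ and $S_\gamma$ agree on all cells of rank $\le r$ and level $\le\alpha$. Put

$$C_r(\gamma)=\{\alpha<\gamma:\alpha\le_r\gamma\}.$$

Thus $\gamma=C_0(\gamma)\supseteq C_1(\gamma)\supseteq\cdots$. For $e$ of rank $r$, define

$$S_\gamma(e)=\min\{v_\alpha:\alpha\in C_{r-1}(\gamma),\ e_\alpha=e\},\qquad \min\emptyset=\infty. \tag{1}$$

This is a recursion on $r$, since $C_{r-1}(\gamma)$ depends on $S_\gamma$ only in ranks below $r$.

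**(R2) The structure.** The number part of $M_\gamma$ is standard. Its sets are the names $\le\gamma$, with their usual equality and order. The constant $\varnothing$ denotes the name $0$, and $m\in a$ holds iff $m\in X_a$. A cell $e$ has value $S_\gamma(e)$, where $\infty$ is read as the number $0$ or the name $0$.

**(R3) The correction.** If $\gamma<\Theta$, we require that $\mathrm{Cr}_{i_\gamma}$ be false in $M_\gamma$. Write it as in (E) or (C), and let $\vec a$ be the values of $\vec s$ in $M_\gamma$.

- In case (E), put $e_\gamma=\varepsilon_F(\vec a)$, let $v_\gamma$ be the value of $t$, and put $X_{\gamma+1}=\emptyset$.
- In case (C), put $e_\gamma=\lambda_F(\vec a)$, $v_\gamma=\gamma+1$ and $X_{\gamma+1}=\{m:M_\gamma\models F(m,\vec a)\}$.

This completes the definition.

We have $\ell(e_\alpha)\le\alpha$, and $v_\alpha\le\alpha+1$ when $v_\alpha$ is a name. Hence $M_\gamma$ is closed under its functions, and $S_\gamma(e)=\infty$ whenever $\ell(e)>\gamma$.

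The substitution $S_0$ is null. A run of length $\Theta$ can be extended unless $M_\Theta$ satisfies every $\mathrm{Cr}_i$. In that case we call $S_\Theta$ *solving*.

For finite $k$, the substitution $S_k$ is a table with at most $k$ entries. Each $X_{k+1}$ has a quantifier-free arithmetical definition. To obtain it from $F$, distinguish cases according to the table and insert the definitions of the earlier sets. So evaluation in $M_k$, and each step of the process, is primitive recursive.

**Lemma 2.** The following hold in every run.

(a) If $\alpha\le\beta\le_r\gamma$, then $\alpha\le_r\beta$ iff $\alpha\le_r\gamma$.

(b) If $\alpha\le_{r-1}\gamma$ and $\operatorname{rk}e=r$, then $S_\gamma(e)\le S_\alpha(e)$.

(c) $v_\gamma<S_\gamma(e_\gamma)$.

(d) If $\alpha\in C_r(\gamma)$, then $r<r_\alpha$. In particular $C_n(\gamma)=\emptyset$.

(e) If $\mu\le\gamma$ is a limit and $C_r(\gamma)\cap\mu$ is unbounded in $\mu$, then $\mu\le_r\gamma$.

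(f) Let $\mu$ be a limit stage, let $C=C_{r-1}(\mu)$ be unbounded in $\mu$, and let $\operatorname{rk}e=r$. Then $S_\alpha(e)$ is non-increasing for $\alpha\in C\cup\{\mu\}$. It equals $S_\mu(e)$ for all sufficiently large $\alpha\in C$.

*Proof.* (a) $S_\beta$ and $S_\gamma$ agree on the cells of rank $\le r$ and level $\le\alpha$.

(b) By (a), $C_{r-1}(\alpha)\subseteq C_{r-1}(\gamma)$. Apply (1).

(c) Let $r=r_\gamma$, and suppose $S_\gamma(e_\gamma)=u\ne\infty$. Then $u=v_\delta$ for some $\delta\in C_{r-1}(\gamma)$ with $e_\delta=e_\gamma$. For the base symbols and the Skolem symbols of rank $<r$, the structure $M_\delta$ is a substructure of $M_\gamma$. So the formula $F$ belonging to $e_\gamma$ has the same truth value in both, at arguments from $M_\delta$.

In case (E), $F(u,\vec a)$ holds in $M_\delta$, because $\mathrm{Cr}_{i_\delta}$ is false there. Hence it holds in $M_\gamma$. Since $\mathrm{Cr}_{i_\gamma}$ is false in $M_\gamma$, we get $v_\gamma<u$.

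In case (C), $X_u=\{m:M_\gamma\models F(m,\vec a)\}$. This makes $\mathrm{Cr}_{i_\gamma}$ true in $M_\gamma$, a contradiction.

(d) Suppose $r_\alpha\le r$. Then (1) and (c) give $S_\gamma(e_\alpha)\le v_\alpha<S_\alpha(e_\alpha)$. As $\ell(e_\alpha)\le\alpha$, this contradicts $\alpha\le_r\gamma$.

(e) Use induction on $r$, the case $r=0$ being trivial. We may assume $\mu\le_{r-1}\gamma$. Let $e$ have rank $r$ and level $\le\mu$. Its level is then $<\mu$, so we can choose $\alpha\in C_r(\gamma)$ with $\ell(e)\le\alpha<\mu$. By (a) and (b),
$$S_\gamma(e)\le S_\mu(e)\le S_\alpha(e)=S_\gamma(e).$$

(f) By (a), $C\cup\{\mu\}$ is a chain under $\le_{r-1}$, so (b) gives monotonicity. This also settles the second claim if $S_\mu(e)=\infty$. Otherwise $S_\mu(e)=v_\delta$ for some $\delta\in C$ with $e_\delta=e$. Every $\alpha\in C$ above $\delta$ has $\delta\in C_{r-1}(\alpha)$, and therefore $S_\alpha(e)\le v_\delta$. ∎

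**Lemma 3.** Suppose $C_r(\gamma)=C_r(\delta)$. Then $S_\gamma$ and $S_\delta$ agree on all cells of rank $>r$, and $C_s(\gamma)=C_s(\delta)$ for all $s\ge r$.

*Proof.* If $C_s(\gamma)=C_s(\delta)$, then by (1) the two substitutions agree in rank $s+1$. The sets $C_{s+1}(\gamma)$ and $C_{s+1}(\delta)$ are then cut out of the same set by the same condition. Induct on $s$. ∎

## 4. Successor and limit stages

Definition (1) refers to the whole history of a run. We now show that each value at a successor stage can be found from finitely many earlier values, provided we keep certain pointers.

Let $a\le\gamma$ be a name and let $s\ge1$. By Lemma 2(e), the set $C_s(\gamma)\cap a$ is empty or has a greatest element $j$. Put $p_\gamma(s,a)=0$ in the first case and $p_\gamma(s,a)=j+1$ in the second. Thus $p_\gamma(s,a)$ is a name $\le a$.

**Lemma 4 (successor stages).** Let $\gamma+1$ be a stage. Put $r=r_\gamma$, $b=\ell(e_\gamma)$ and $q=p_\gamma(r,b)$. Then

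$$S_{\gamma+1}(e)=\begin{cases}v_\gamma& e=e_\gamma,\\ S_\gamma(e)& e\ne e_\gamma,\ \operatorname{rk}e\le r,\\ S_q(e)&\operatorname{rk}e>r.\end{cases}\tag{2}$$

Moreover,

$$C_s(\gamma+1)=C_s(\gamma)\cup\{\gamma\}\ \text{ for }s<r,\qquad C_r(\gamma+1)=C_r(\gamma)\cap b. \tag{3}$$

Finally, for names $a\le\gamma+1$,

$$p_{\gamma+1}(s,a)=\begin{cases}p_\gamma(s,a)&s<r,\ a\le\gamma,\\ \gamma+1&s<r,\ a=\gamma+1,\\ p_q(s,\min(a,q))&s\ge r.\end{cases}\tag{4}$$

*Proof.* The first equation of (3) holds for $s=0$. Suppose it holds for $s-1$, where $s\le r$. In passing from $S_\gamma$ to $S_{\gamma+1}$, the only new correction that (1) can count in rank $s$ is $(e_\gamma,v_\gamma)$.

If $s<r$, nothing changes in rank $s$, and the first equation of (3) follows for $s$. If $s=r$, only the value at $e_\gamma$ changes, and by Lemma 2(c) it becomes $v_\gamma$. This proves the first equation of (3) and the first two clauses of (2).

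For $\alpha<b$, it follows that $\alpha\le_r\gamma+1$ iff $\alpha\le_r\gamma$. Suppose instead that $b\le\alpha\le\gamma$ and $\alpha\le_r\gamma+1$. Then $\alpha\le_{r-1}\gamma$, so
$$S_\alpha(e_\gamma)\ge S_\gamma(e_\gamma)>S_{\gamma+1}(e_\gamma).$$
This contradicts $\alpha\le_r\gamma+1$. So (3) holds.

Next we show that $C_r(\gamma)\cap b=C_r(q)$. If the left side is empty, then $q=0$ and this is clear. Otherwise $q=j+1$, where $j$ is its greatest element. By Lemma 2(a), the left side is $C_r(j)\cup\{j\}$. By Lemma 2(d), $r<r_j$. So (3), applied at $j$, shows that this set is $C_r(j+1)$.

Thus $C_r(\gamma+1)=C_r(q)$. Lemma 3 gives the last clause of (2). It also gives $C_s(\gamma+1)=C_s(q)$ for $s\ge r$, which together with (3) yields (4). ∎

Equation (2) describes the process operationally: correct one cell, and reset the higher ranks to their state at time $q$. If no sets occur in the critical formulas, then $b=0$ at every step, so $q=0$ and the higher ranks are erased. This is Hilbert's process for arithmetic as presented in [6, §1.1], written with Skolem symbols.

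**Lemma 5 (limit stages).** Let $\mu$ be a limit stage, let $\eta<\mu$, and let $E$ be a finite set of cells of level $<\mu$. There is a $\gamma$ with $\eta<\gamma<\mu$ such that

- $S_\gamma(e)=S_\mu(e)$ for all $e\in E$;
- $C_s(\gamma)=C_s(\mu)\cap\gamma$ for all $s$.

In particular, $p_\gamma(s,a)=p_\mu(s,a)$ for all $s\ge1$ and all names $a\le\gamma$.

*Proof.* Let $r$ be least such that $C_r(\mu)$ is bounded in $\mu$. Since $C_0(\mu)=\mu$ and $C_n(\mu)=\emptyset$, we have $1\le r\le n$. The set $C=C_{r-1}(\mu)$ is unbounded in $\mu$.

Choose $\beta\in C$ above $\eta$, above every element of $C_r(\mu)$, and above the levels of the cells in $E$. By Lemma 2(f), we may also require $S_\beta(e)=S_\mu(e)$ for all $e\in E$ of rank $r$.

Since $\beta\in C\setminus C_r(\mu)$, the substitutions $S_\beta$ and $S_\mu$ differ at some cell of rank $r$. Choose such a cell $e'$ of least level, and call that level $b$. By Lemma 2(f), $S_\mu(e')<S_\beta(e')$. So there is a $\delta\in C$ with $e_\delta=e'$ and $v_\delta=S_\mu(e')$. We have $\delta\ge\beta$, since otherwise $\delta\in C_{r-1}(\beta)$ and $S_\beta(e')\le v_\delta$. Put $\gamma=\delta+1$.

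The substitutions $S_\delta$ and $S_\mu$ agree on two kinds of cells:

- those of rank $<r$ and level $\le\delta$, because $\delta\in C$;
- those of rank $r$ on which $S_\beta$ and $S_\mu$ agree, by monotonicity along $C\cup\{\mu\}$.

Since $b\le\delta$, these include every cell of rank $\le r$ that lies in $E$ or has level $<b$. They do not include $e'$.

Apply Lemma 4 at $\delta$. By (2), $S_\gamma(e)=S_\mu(e)$ for all $e\in E$ of rank $\le r$. By (3) and Lemma 2(a), for $s<r$,
$$C_s(\gamma)=C_s(\delta)\cup\{\delta\}=C_s(\mu)\cap\gamma.$$
By (3) and the agreement below level $b$,
$$C_r(\gamma)=C_r(\delta)\cap b=C_r(\mu)\cap b.$$

Now let $\alpha\in C_r(\mu)$. Then $\alpha\in C$ and $\alpha<\beta$, so $S_\alpha(e')\ge S_\beta(e')>S_\mu(e')$. As $\alpha\le_r\mu$, this forces $\alpha<\ell(e')=b$.

Hence $C_r(\gamma)=C_r(\mu)$. Lemma 3 gives the remaining claims, for cells of rank $>r$ and for $s\ge r$. ∎

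## 5. Termination

**Proposition 6.** If there is a run of length $\omega$, then there are runs of every ordinal length.

*Proof.* Fix a run $R^*$ of length $\omega$, and mark its data with stars.

Let $R$ be a run of length $\gamma$. A *fact* of $R$ is a true statement about $R$ of one of these forms:

- $m\in X_a$ or $m\notin X_a$, where $a\le\gamma$ is a name;
- $S_\delta(e)=v$, where $\ell(e)\le\delta\le\gamma$ and $v$ may be $\infty$;
- $p_\delta(s,a)=a'$, where $a$ is a name and $a\le\delta\le\gamma$.

The *ordinals* of a fact are the stages and names occurring in it, including the names in $e$ and $v$. Ranks and values of number sort are not counted.

Let $\Phi$ be a finite set of facts. A *copy* of $\Phi$ is a strictly increasing map $h:D\to\omega$ such that:

- $D\subseteq\gamma+1$ is finite and contains $0$, $\gamma$ and the ordinals of $\Phi$;
- $h(0)=0$;
- applying $h$ to the ordinals of any fact in $\Phi$ gives a true statement about $R^*$.

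We also apply $h$ to cells and values, leaving numbers and $\infty$ fixed. Call $R$ *good* if every finite set of its facts has a copy.

We use the following observation.

**(L)** Consider a term or quantifier-free formula with parameters from $M_\gamma$. There is a finite set of facts such that every copy $h$ of that set carries the evaluation in $M_\gamma$ to the evaluation in $M^*_{h(\gamma)}$. That is, when the parameters are moved by $h$, values are moved by $h$ and truth values are preserved.

To see this, take the facts about $S_\gamma$ and about membership that are consulted in the evaluation. Add the fact deciding $0\in X_a$ for each name parameter $a$, so that $a\in D$. Comparisons between names are preserved because $h$ is strictly increasing. The constant $\varnothing$ and the default values are preserved because $h(0)=0$.

We now construct good runs of all lengths, each extending the earlier ones. The empty run is good, with $h(0)=0$.

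*Successor step.* Let $R$ be good, of length $\gamma$. There is an index $i$ such that every finite set of facts has a copy $h$ with $i^*_{h(\gamma)}=i$. Otherwise, choose a counterexample $\Phi_i$ for each $i\le N$; their union would have no copy at all.

Take the least such $i$. Let $h$ be a copy of the facts given by (L) for $\mathrm{Cr}_i$, with $i^*_{h(\gamma)}=i$. Then $\mathrm{Cr}_i$ is false in $M^*_{h(\gamma)}$, and hence false in $M_\gamma$. So setting $i_\gamma=i$ extends $R$ to a run $R'$. Let $r,b,q$ be as in Lemma 4.

To show that $R'$ is good, let $\Phi$ be a finite set of its facts. Form a finite set $\Psi$ of facts of $R$ from the following items.

1. The facts in $\Phi$ that do not mention $\gamma+1$. Also, for each name $a\le\gamma$ occurring in $\Phi$, the fact deciding $0\in X_a$.
2. The facts given by (L) for the terms $t,\vec s$ of $\mathrm{Cr}_i$, and the fact $p_\gamma(r,b)=q$.
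3. If $\mathrm{Cr}_i$ has type (C), the facts given by (L) for $F(m,\vec a)$, for each $m$ whose membership in $X_{\gamma+1}$ is decided in $\Phi$.
4. For each fact in $\Phi$ about $S_{\gamma+1}(e)$ or $p_{\gamma+1}(s,a)$, the fact giving the earlier value of $S$ or $p$, if any, to which (2) or (4) reduces it.

In item 4 we omit values $S_\delta(e)$ with $\ell(e)>\delta$. Such a value is $\infty$ in every run, and a strictly increasing map preserves the inequality $\ell(e)>\delta$.

Take a copy $h$ of $\Psi$ with $i^*_k=i$, where $k=h(\gamma)$. Extend it by $h(\gamma+1)=k+1$. By item 2 and (R3),
$$e^*_k=h(e_\gamma),\qquad v^*_k=h(v_\gamma),\qquad p^*_k(r,\ell(e^*_k))=h(q).$$

The facts of $\Phi$ that do not mention $\gamma+1$ are preserved by item 1. Those about $X_{\gamma+1}$ are preserved by item 3 in case (C). In case (E) they are preserved because $X_{\gamma+1}$ and $X^*_{k+1}$ are both empty.

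The remaining facts concern $S_{\gamma+1}$ or $p_{\gamma+1}$. Lemma 4 applies both to $R'$ at $\gamma$ and to $R^*$ at $k$. Since $h$ is strictly increasing, the same clause of (2) or (4) applies to a fact and to its image. So these facts are preserved by item 4 and the displayed equations. Thus $h$ is a copy of $\Phi$.

*Limit step.* Let $\mu$ be a limit, and let $R$ be the union of the good runs already constructed. It is a run of length $\mu$. Let $\Phi$ be a finite set of its facts. Since $\mu$ is not a name, it can occur in $\Phi$ only as the subscript of $S_\mu$ or $p_\mu$.

By Lemma 5 there is a $\gamma<\mu$, above $0$ and all other ordinals of $\Phi$, such that replacing $\mu$ by $\gamma$ turns $\Phi$ into a set of facts of $R\restriction\gamma$. Let $h$ be a copy of that set. Remove $\gamma$ from the domain of $h$, and send $\mu$ to $h(\gamma)$. The result is a copy of $\Phi$. So $R$ is good. ∎

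**Proposition 7.** There is no run of length $\omega_1$.

*Proof.* Suppose there is one, and put $\Omega=\omega_1$. We show by induction on $r\le n$ that $C_r(\Omega)$ is unbounded in $\Omega$. For $r=n$ this contradicts Lemma 2(d). The case $r=0$ is trivial.

Suppose $C=C_{r-1}(\Omega)$ is unbounded. For $\alpha<\Omega$ there are only countably many cells of level $\le\alpha$. By Lemma 2(f), there is therefore a least $g(\alpha)\in C$ above $\alpha$ such that $S_{g(\alpha)}$ and $S_\Omega$ agree on all cells of rank $r$ and level $\le\alpha$.

Given $\alpha$, let $\mu=\sup_k g^k(\alpha)$. Then $\alpha<\mu<\Omega$, and $\mu\in C$ by Lemma 2(e).

Let $e$ have rank $r$ and level $\le\mu$. Since $\mu$ is a limit, $\ell(e)\le g^k(\alpha)$ for some $k$. By Lemma 2(f),
$$S_\Omega(e)\le S_\mu(e)\le S_{g^{k+1}(\alpha)}(e)=S_\Omega(e).$$
Hence $\mu\in C_r(\Omega)$. ∎

**Proof of Theorem A.** By Propositions 6 and 7, there is no run of length $\omega$. The finite runs thus form a finitely branching tree with no infinite branch. By König's lemma the tree is finite. A run that cannot be extended ends in a solving substitution. ∎

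## 6. Witnesses and exact strength

**Proof of Corollary B.** By (E), $Z_2^\varepsilon$ proves $\theta(\varepsilon_\theta(z),z)$. The theory is universal. So Herbrand's theorem gives, primitive recursively, finitely many instances of its axioms and of the equality axioms that tautologically imply this formula. Replace all variables other than $z$ by $0$ or $\varnothing$. Let $\mathrm{Cr}(z)$ list the critical formulas among these instances.

Run the process for $\mathrm{Cr}(m)$ until it stops, say at $M_k$. This structure satisfies $\mathrm{Cr}(m)$. It also satisfies the other instances, since its number part is standard and its names are linearly ordered. So the value $y$ of $\varepsilon_\theta(m)$ in $M_k$ satisfies $\theta(y,m)$. ∎

Apart from the appeal to termination, this proof is carried out in PRA.

For Theorem C we use one known result. Let $\mathrm{ZFC}^-$ be ZFC without Power Set, formulated with Collection.

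**Fact** ([16, Chapter VII]; see also [11]). $\mathrm{ZFC}^-$ is interpretable in $Z_2$, by coding sets as well-founded relations and passing to the constructible sets. The interpretation preserves the natural numbers. Hence a $\mathrm{ZFC}^-$ proof of an arithmetical sentence can be converted into a $Z_2$ proof of it, primitive recursively and verifiably in PRA.

**Proof of Theorem C.**

(1) Fix $n$ and argue in $\mathrm{ZFC}^-$. Regard $S_\gamma$ as a function on the set of cells of level $\le\gamma$. Sections 3 and 4 and Proposition 6 use only finite sequences, Separation and transfinite recursion. They do not use Power Set.

Suppose some list of rank $\le n$ has a run of length $\omega$. The construction in Proposition 6 always chooses the least suitable index. It therefore defines a class run $(i_\alpha)_{\alpha\in\mathrm{Ord}}$.

Put $\Omega=\mathrm{Ord}$. Unfolding equation (1) $n$ times gives formulas that define $S_\Omega$ in ranks $\le n$ and the classes $C_0(\Omega),\dots,C_n(\Omega)$. For each $r\le n$, the proofs of Lemma 2(a), (b), (d), (e) and (f) apply with $\Omega$ as the last stage.

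Now repeat the proof of Proposition 7, in $n$ separate steps. Countability was used there only to show that $g(\alpha)$ and $\sup_k g^k(\alpha)$ exist below $\Omega$. Here Replacement gives both, because the cells of level $\le\alpha$ form a set. We reach the same contradiction, and König's lemma gives $\mathrm{Term}_n$.

This $\mathrm{ZFC}^-$ proof depends primitive recursively on $n$. By the Fact, $Z_2\vdash\mathrm{Term}_n$, and PRA proves that this holds for all $n$.

In Corollary B, the rank of $\mathrm{Cr}(m)$ does not depend on $m$. So every $\Pi^0_2$ theorem of $Z_2$ follows over PRA from a single $\mathrm{Term}_n$.

(2) By Lemma 1 and the proof of Corollary B, $\mathrm{PRA}+\mathrm{Term}$ proves that every $\Sigma^0_1$ theorem of $Z_2$ is true.

Conversely, argue in PRA and let $\mathrm{Cr}$ be any list. By part (1), $Z_2$ proves the $\Sigma^0_1$ sentence "for some $k$, $\mathrm{Cr}$ has no run of length $k$". If $Z_2$ is 1-consistent, this sentence is true.

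(3) By part (1), $m\mapsto H(\mathrm{Cr}(m))$ is provably recursive in $Z_2$. Hence so is every function of the stated form.

Conversely, let $f$ be provably recursive. Apply Corollary B to the statement that every input has a halting computation of $f$. The final structure, and hence the computation and its output, is primitive recursive in $m$ and $H(\mathrm{Cr}(m))$. ∎

## 7. Hilbert's unmodified rule diverges

**Proposition 8.** There are four critical formulas, of rank at most $2$, on which the following process runs forever: correct the first false formula, and erase all values of higher rank. This happens both when new sets receive fresh names and when sets with the same elements are identified.

*Proof.* Use the rank 1 symbols
$$f(y)=\varepsilon x\,(x=y+1),\qquad d(Y)=\varepsilon x\,(x\notin Y),\qquad L(Y)=\{x:x=0\vee x\mathbin{\dot-}1\in Y\},$$
and the rank 2 constant $K=\{x:f(x)=x+1\}$. Write $t$ for $d(K)+1$. The formulas, listed in order of the rank they correct, are:

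1. $0\in L(K)\leftrightarrow(0=0\vee0\mathbin{\dot-}1\in K)$;
2. $t\notin L(K)\to d(L(K))\notin L(K)\wedge d(L(K))\le t$;
3. $t=d(K)+1\to f(d(K))=d(K)+1\wedge f(d(K))\le t$;
4. $0\in K\leftrightarrow f(0)=0+1$.

Write $[k]=\{0,\dots,k-1\}$. The first three steps set $L(\emptyset)=[1]$, $d([1])=1$ and $f(0)=1$. From then on, whenever $K$ is unassigned, formula 4 is the only false formula.

With fresh names, correcting formula 4 gives $K$ a name at which $L$ is unassigned. So formula 1 becomes false, and correcting it erases $K$. These two steps repeat forever.

Now identify sets with the same elements. Let $T_k$ be the substitution whose entries are
$$L([j])=[j+1],\qquad d([j+1])=j+1,\qquad f(j)=j+1\qquad(j<k).$$
The first three steps reach $T_1$. From $T_k$ with $k\ge1$, the next six corrections are
$$K:=[k],\quad L([k]):=[k+1],\quad K:=[k],\quad d([k+1]):=k+1,\quad K:=[k],\quad f(k):=k+1.$$
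Every second one erases $K$. The result is $T_{k+1}$, so the process never stops. ∎

On this example, with the same order of correction, the process of Section 3 stops after five steps. The fourth step gives $K$ a new name, with extension $\{0\}$. The fifth assigns $L$ at that name. The name did not exist when the correction of $K$ was computed, so that correction stays in force, and all four formulas are true.
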